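\documentclass[aps,prl,twocolumn,showpacs]{revtex4-1}
\usepackage{amsmath,bm}

\begin{document}

\title{Selection and Onset of Off-Center Giant Spirals in Rayleigh-B\'enard Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Giant convection spirals often rotate off-center, and their measured wavenumbers then contradict the accepted selection law. Within the Cross-Newell phase equations we derive a selection law that requires no symmetry and holds for any mean flow. It removes the contradiction and gives the rotation rate as a function of the eccentricity. We also find the condition under which a spiral leaves the center, and we construct the weakly off-center state.
\end{abstract}

\pacs{47.54.-r, 47.20.Bp, 47.20.Ky}

\maketitle

Rotating spirals arise in chemical, biological and hydrodynamic systems driven away from equilibrium \cite{CH93}. In an excitable medium the core sets their frequency. For the cell-filling spirals of Rayleigh-B\'enard convection (RBC) \cite{BDAC91,BPA00}, the frequency is decided instead at the rim, where the arms end in dislocations. In this Letter we extend the theory of this selection to spirals without axisymmetry, and we determine when axisymmetry is lost.

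Cross and Tu \cite{CT95} explained the rotation as a compromise between two preferred wavenumbers. A dislocation in rolls of wavenumber $q$ climbs with a speed $v$ that vanishes at $q_d$ \cite{TC86}. Circular rolls of radius $r$ travel outward with a frequency $\omega$ that vanishes at the target wavenumber $q_t>q_d$ \cite{PM81}. To first order in the wavenumber differences,
\begin{equation}
v=\beta(q-q_d),\qquad \omega=\alpha(q_t-q)/r .
\label{CT}
\end{equation}
If $m$ arms end at the radius $r_d$, then $\omega r_d=mv$, and the defect speed is \cite{CT95,LXG96}
\begin{equation}
v_0=\alpha\beta(q_t-q_d)/(\alpha+m\beta).
\label{v0}
\end{equation}

Plapp, Egolf, Bodenschatz and Pesch (PEBP) \cite{PEBP98} confirmed Eq.~(\ref{CT}) for large on-center spirals. When they raised the reduced Rayleigh number $\epsilon$, however, the spirals moved off-center and developed regions with $q>q_t$. There Eq.~(\ref{CT}) gives the wrong sign of $\omega$. They concluded that target selection is unreliable for such spirals, and that Cross and Tu's picture of spiral defect chaos needed revision. Other work has treated the core instability \cite{AAST97}, the forces on dislocations \cite{WPB04}, and the azimuthal mean flow \cite{V20}. It is also known that mean flow compresses distorted rolls \cite{P88}, and Newell, Passot and Souli found that it destabilizes stationary targets \cite{NPS90}. We know of no theory of the off-center rotating spiral.

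We first show that target selection remains valid for the wavenumber \emph{averaged around a closed roll}, whatever the mean flow. This yields the generalization of Eq.~(\ref{v0}). We then reduce the off-centering instability of a spiral to a Sturm-Liouville problem. Finally, we calculate the eccentricity at which the instability saturates. The results are analytical and refer to the phase equations stated next.

Let $\theta$ be the phase of the rolls, and measure lengths and times in units of the layer height and the vertical thermal diffusion time. We suppose that the $m$ dislocations climb around one closed roll, the \emph{orbit}, in a time $T$. Each passage shifts the phase inside by $2\pi$ relative to that outside. We therefore write $\theta=\Theta-\omega t$ inside and $\theta=\Theta$ outside, with $\omega=2\pi m/T$. The background phase $\Theta$ is of order $r_d\gg1$. As in the axisymmetric theory, we drop the contributions of order one from the winding and from the individual dislocations. The contours of $\Theta$ are then closed. We identify them with the rolls in PEBP's time-averaged images.

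With $\nabla\Theta=q\bm n$ and curvature $\kappa=\nabla\cdot\bm n$, the Cross-Newell equations \cite{CN84} become
\begin{gather}
\partial_t\Theta+\bm U\cdot\nabla\Theta=\tau^{-1}\nabla\cdot(G\bm n)+\omega I,
\label{phase}\\
\bm U=-\nabla p-\nabla\Theta\;\nabla\cdot(g\bm n),\qquad \nabla\cdot\bm U=0 .
\label{flow}
\end{gather}
Here $I=1$ inside the orbit and $I=0$ outside, $\bm U$ is the mean flow, and $p$ is a pressure. The coefficients $\tau>0$, $g>0$ and $G$ are smooth functions of $q$ and $\epsilon$, with $G(q_t)=0$ and $G'>0$. Primes denote $d/dq$. The diffusion constants are $D_\parallel=G'/\tau$ and $D_\perp=G/(q\tau)$. We put $D=D_\parallel(q_t)$, so that $\alpha=2D$ \cite{PEBP98}. The size of the orbit is a parameter, as in Refs.~\cite{CT95,LXG96}.

Consider first a steadily rotating spiral, $\partial_t\Theta=0$, of any shape. Define $H(q)=\int_{q_t}^qD_\parallel\,dq$ and $h=H-qD_\perp$. Inside the orbit, Eq.~(\ref{phase}) reads
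\begin{equation*}
\nabla\cdot(\Theta\bm U)-\omega=\nabla\cdot(H\bm n)-h\kappa .
\end{equation*}
We integrate over the area $A$ enclosed by the orbit, or by any roll inside it. Since $\Theta$ is constant on a roll, the first term is proportional to the net flux of $\bm U$ through the roll, which is zero. The center can be cut out along a small roll, whose contribution vanishes with its length because $q$ is bounded. Hence
\begin{equation}
\omega A+\oint H\,d\ell=\int h\kappa\,dA .
\label{exact}
\end{equation}
This is an exact consequence of Eq.~(\ref{phase}). It uses no property of the mean flow except incompressibility \cite{general}.

The right-hand side is small. We have $h(q_t)=0$ and $h'=G\tau'/\tau^2$, so $h=O(\Delta^2)$ with $\Delta=\max|q-q_t|$. For convex rolls $\int|\kappa|\,dA=\int\nabla\cdot\bm n\,dA=P$, the perimeter, and the integral is at most $P\max|h|$ in magnitude. Now take the roll to be the orbit. Let $v_d=P/T$ be the mean defect speed and $\bar q=P^{-1}\oint q\,d\ell$ the mean wavenumber. Since $H=D(q-q_t)+O(\Delta^2)$, we obtain
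\begin{equation}
mQ\,v_d=\alpha\,(q_t-\bar q),\qquad Q=4\pi A/P^2 .
\label{law}
\end{equation}
The error is $O(\Delta^2)$, the order already neglected in Eq.~(\ref{CT}). There is no error if $\tau$ and $D_\parallel$ are constant. Equation~(\ref{law}) is the selection law for off-center spirals. It contains the same $\alpha$ and $q_t$ as the on-center law and no new coefficient.

Outward waves thus require only $\bar q<q_t$. A local excess $q>q_t$ is allowed, and it is a signature of the mean flow. To see this, set $\bm U=0$ and integrate $\nabla\cdot(G\bm n)=-\omega\tau$ over a sector bounded by two curves normal to the rolls, as is done for stationary patterns \cite{CN84}. Then $\int G\,d\ell<0$ on every arc of the orbit, so $q\le q_t$ pointwise. The mean flow redistributes the wavenumber around a roll while leaving Eq.~(\ref{law}) intact.

The defects sample a different average. They obey the first of Eqs.~(\ref{CT}) locally, as PEBP verified, and advection by $\bm U=O(1/r_d)$ is negligible beside the climb. Therefore
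\begin{equation}
\frac{\beta}{v_d}=\frac1P\oint\frac{d\ell}{q-q_d}.
\label{harm}
\end{equation}
A harmonic mean cannot exceed the arithmetic mean, so $v_d\le\beta(\bar q-q_d)$. With Eq.~(\ref{law}) this gives
\begin{equation}
v_d\le\alpha\beta(q_t-q_d)/(\alpha+mQ\beta),
\end{equation}
with equality only if $q$ is uniform on the orbit.

The speed can be found explicitly when the rolls near the orbit are circles, as they are to first order in the off-centering. Let the roll of radius $r$ have its center displaced by $X(r)$ along a fixed axis. We call $\eta=-\partial_rX$ the eccentricity. The distance between neighboring rolls is $(1-\eta\cos\chi)\,dr$, where $\chi$ is the angle between $\bm n$ and the axis. The average of $(1-\eta\cos\chi)^{-1}$ is $(1-\eta^2)^{-1/2}$, so
\begin{equation}
q=\frac{\bar q\sqrt{1-\eta^2}}{1-\eta\cos\chi},\qquad
q_\pm=\bar q\left(\frac{1+\eta}{1-\eta}\right)^{\pm1/2},
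\label{circles}
\end{equation}
where $q_\pm$ are the extreme values. In particular, Eq.~(\ref{law}) becomes $mv_d=\alpha(q_t-\sqrt{q_+q_-})$. By Eq.~(\ref{harm}), $1+\beta q_d/v_d$ is the average of $(1-q_d/q)^{-1}$, which equals $[(1-q_d/q_+)(1-q_d/q_-)]^{-1/2}$. Hence
\begin{equation}
\left(\frac{v_d}{v_d+\beta q_d}\right)^2
=1-\frac{2q_d}{\bar q\sqrt{1-\eta^2}}+\frac{q_d^2}{\bar q^{\,2}},
\label{speed}
\end{equation}
with $\bar q=q_t-mv_d/\alpha$.

The left side of Eq.~(\ref{speed}) increases with $v_d$. For $\bar q>q_d$ the right side decreases with both $v_d$ and $\eta$, and it is nonpositive at $\bar q=q_d$. A rotating solution therefore exists precisely when the right side is positive at $v_d=0$, that is, for
\begin{equation}
0\le\eta<\eta_*=\frac{q_t^2-q_d^2}{q_t^2+q_d^2}.
\label{stall}
\end{equation}
It is unique, and its speed falls strictly from $v_0$ to zero as $\eta$ goes from $0$ to $\eta_*$. Meanwhile $q_+$ rises strictly from $q_t-mv_0/\alpha$ to $q_t^2/q_d$. Thus $q_+$ \emph{must} pass through $q_t$ while the spiral still rotates in its original sense.

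Little eccentricity is needed for this. Since $q_+\ge(1+\eta)\bar q$, it suffices that $\eta>mv_0/(\alpha q_t-mv_0)$. The one-armed off-center spiral shown by PEBP had $\epsilon=0.62$ and Prandtl number $1.38$. Their fit to the on-center data gives $v_0\approx0.34$. Using the onset values $\alpha\approx4.2$ and $q_t\approx3.1$ \cite{CH93} as estimates, we find that a modulation of the roll spacing by about $3\%$ already produces $q>q_t$.

We turn to the origin of the eccentricity, for which we need the specific form of Eq.~(\ref{flow}). Two combinations of coefficients will appear,
\begin{equation}
W=D_\perp+qg,\qquad Z=D_\parallel+D_\perp+q^2g' .
\end{equation}
We write $W_0$ and $Z_0$ for their values at $q_t$. Both are properties of straight rolls. By Eqs.~(\ref{phase}) and (\ref{flow}), a modulation of such rolls with wavevector $\bm K$ grows at the rate
\begin{equation}
\lambda=-\left(D_\parallel K_\parallel^4+ZK_\parallel^2K_\perp^2+WK_\perp^4\right)/K^2 .
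\label{disp}
\end{equation}
The skewed-varicose instability at $q_t$ requires $Z_0<-2\sqrt{DW_0}$.

Take a circular cell of radius $R$ whose wall pins the outermost roll and is impermeable. The on-center spiral has $\bm U=0$ and $\partial_r(rG)=-\omega\tau rI$, so its wavenumber $q(r)$ lies below $q_t$. A perturbation proportional to $\cos\chi$ displaces each roll by some $X(r,t)$. To first order it changes neither the curvature of the roll nor $\omega$. It multiplies both $q$ and the normal derivative by $1+\eta\cos\chi$. For any function $\Phi(q)$, the change of $\nabla\cdot(\Phi\bm n)=\partial_n\Phi+\kappa\Phi$ on a given roll is therefore
\begin{equation}
\delta\,\nabla\cdot(\Phi\bm n)=\frac{\cos\chi}{rq}\,\partial_r\!\left(rq^2\Phi'\eta\right).
\label{var}
\end{equation}

In Eq.~(\ref{flow}), the unperturbed part of $\nabla\cdot(g\bm n)$ is a function of $\Theta$ and can be absorbed in $p$. Write the radial flow as $U_1\cos\chi$. Incompressibility gives the azimuthal flow $-\partial_r(rU_1)\sin\chi$, and the azimuthal component of Eq.~(\ref{flow}) gives the pressure $-r\partial_r(rU_1)\cos\chi$. The radial component is then
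\begin{equation}
\partial_r\!\left(r^3\partial_rU_1\right)=\partial_r\!\left(rq^2g'\eta\right).
\label{mom}
\end{equation}
The phase equations fail within a core radius $r_0$ of order one. We model the core as a rigid disk of pattern, $\eta(r_0)=0$, that exerts no net force on the fluid \cite{core}. Such a force would produce a dipole flow $U_1\propto r^{-2}$, which is the constant of integration in Eq.~(\ref{mom}). So $\partial_rU_1=q^2g'\eta/r^2$, and the mean flow is determined locally.

With $f=rq^2G'\eta$ and $b=\omega I\tau'/G'$, Eqs.~(\ref{phase}) and (\ref{var}) give
\begin{equation*}
\partial_tX=U_1-\frac{\partial_rf+bf}{\tau q^2r}.
\end{equation*}
Differentiating with respect to $r$ eliminates the flow:
\begin{equation}
\partial_t\eta=\partial_r\!\left(\frac{\partial_rf+bf}{\tau q^2r}\right)-\frac{q^2g'}{r^2}\,\eta .
\label{SL}
\end{equation}
At the wall $X=U_1=0$, so the boundary conditions are $f(r_0)=0$ and $\partial_rf(R)=0$. In the variable $f\exp\int b\,dr$ this is a regular Sturm-Liouville problem. Its growth rates are real, so the off-centering is a stationary bifurcation of the background pattern.

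For a target, $\omega=0$ and $q=q_t$. Equation~(\ref{SL}) then reduces to
\begin{equation}
\partial_t\eta=\frac Dr\,\partial_r(r\partial_r\eta)-\frac{Z_0}{r^2}\,\eta .
\label{target}
\end{equation}
For $Z_0=-D\nu^2<0$ the last term is an attractive inverse-square potential, as in the quantum-mechanical fall to the center \cite{LL}. The largest growth rate increases as $Z_0$ decreases. It vanishes when the stationary solution $\sin[\nu\ln(r/r_0)]$ has no interior node and satisfies $\partial_r(r\eta)=0$ at $R$. The target therefore moves off-center if and only if
\begin{equation}
Z_0<-D\nu_c^2,\qquad \nu_c\ln\frac R{r_0}+\arctan\nu_c=\pi .
\label{threshold}
\end{equation}
This is a closed form, within the present model, for the focus instability of Ref.~\cite{NPS90}. Smaller cells are more stable. For $R/r_0=35$ one has $\nu_c^2\approx0.5$.

A spiral is strictly more stable than a target with the same $\epsilon$, $R$ and $r_0$, provided that $\tau$ and $-g'/G'$ are nondecreasing in $q$. This holds, for example, if $\tau$ and $D_\parallel$ are constant and $g$ is concave. For the proof, take the stationary solution of Eq.~(\ref{SL}) with $f(r_0)=0$, and put $Y=r(\partial_rf+bf)/(\tau q^2f)$. Then
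\begin{equation}
r\partial_rY=-\tau q^2Y^2+(2+rb)Y+g'/G',
\label{riccati}
\end{equation}
with $1/Y=0$ at $r_0$. If the target is stable or marginal, the explicit solutions of Eq.~(\ref{target}) show that its $Y$ is positive for $r<R$. For the spiral $q<q_t$ and $b\ge0$, so the right side of Eq.~(\ref{riccati}) is strictly larger at every $Y>0$. Comparing $1/Y$ near $r_0$, and $Y$ thereafter, we find that the spiral has $Y>0$ up to and including $R$. Thus $f$ has no node and $\partial_rf/f>0$ at the wall. By Sturm's theorem all growth rates are negative.

There is consequently a range beyond the threshold (\ref{threshold}) in which spirals remain centered. PEBP observed this ordering. Their targets left the center near $\epsilon=0.4$, recentered on turning into spirals, and left again near $\epsilon=0.55$.

On the other hand, any $Z_0<0$ destabilizes a large enough spiral. As $r_d\to\infty$, $\omega$ tends to zero and Eq.~(\ref{SL}) tends to Eq.~(\ref{target}) on each fixed interval of $r$. The stationary solution then has a node near $r_0e^{\pi/\nu}$, which implies a positive growth rate. Large spirals therefore become unstable \emph{before} straight rolls of wavenumber $q_t$ reach the skewed-varicose boundary. A local analysis \cite{LXG96}, which gives spirals and straight rolls the same long-wave boundaries, does not capture this mode.

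We also need the higher harmonics. For a target, put $\delta\Theta=q_try\cos j\chi$, write the radial flow as $r^{-1}F\cos j\chi$, and let $x=\ln(r/R)$. The curvature of a roll now changes by $-(j^2-1)r^{-1}y\cos j\chi$. The steps that led to Eq.~(\ref{SL}) give
\begin{align}
r^2\partial_ty&=D(\partial_x+1)^2y-F,\nonumber\\
(j^{-2}\partial_x^2-1)F&=(Z_0-D)(\partial_x+1)^2y\nonumber\\
&\quad-(j^2-1)W_0\,y .
\label{higher}
\end{align}
For $j\ge2$ we neglect the core and let $y$ and $F$ vanish at $x=0$ and as $x\to-\infty$. Let $\zeta$ solve $(j^2-\partial_x^2)\zeta=y$ with the same conditions, so that $2\int\zeta\,\partial_xy\,dx=[\partial_x\zeta(0)]^2$. Multiplying the first equation by $y$ and eliminating $F$, we find
\begin{align*}
\frac12\frac d{dt}\int r^2y^2dx={}&-\int_0^\infty\frac{B(k)\,\hat y^2}{k^2+j^2}\,dk\\
&-j^2(D-Z_0)[\partial_x\zeta(0)]^2 .
\end{align*}
Here $\hat y(k)$ is the unitary sine transform of $y$, and
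\begin{equation*}
B=(k^2-1)(Dk^2+j^2Z_0)+j^2(j^2-1)W_0 .
\end{equation*}
The first term of $B$ is at least $-j^2D$ for $Z_0=D$, and at least $-(j^2-1)^2D/4$ for $Z_0=-D$. Since $B$ is linear in $Z_0$, it is positive whenever $|Z_0|\le D$ and $W_0>D/3$. In that range no harmonic with $j\ge2$ grows.

To find the saturation, we first construct exact nonlinear solutions for the region $r\ll r_d$. There the source $\omega$ changes $q$ only by $O(r/r_d)$ and can be dropped. We seek rolls that are magnified copies of one another about an off-center focus,
\begin{equation*}
\bm r(\Theta,\chi)=\frac{\Theta}{q_t}\left(w\,\bm n+w_\chi\bm t\right),
\end{equation*}
where $\bm n=(\cos\chi,\sin\chi)$, $\bm t=\partial_\chi\bm n$, and $w(\chi)$ is even. Then $q=q_t/w$ and $1/\kappa=\Theta(w+w_{\chi\chi})/q_t$. Put $s=w_\chi/w$. On functions of $\chi$ alone, $\partial_n=-\kappa s\,\partial_\chi$, and so $\nabla\cdot(\Phi\bm n)=\kappa(\Phi+q\Phi's^2)$.

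A stream function $\psi(\chi)$ gives $\bm U=\kappa\psi_\chi(\bm n+s\bm t)$, and Eq.~(\ref{phase}) becomes $\psi_\chi=D_\perp+D_\parallel s^2$. Projecting Eq.~(\ref{flow}) on $\partial_\chi\bm r$ and $\partial_\Theta\bm r$ gives
\begin{equation*}
\partial_\chi p=-s\psi_\chi,\qquad
\partial_\Theta p=-\frac\kappa q\left(W+Zs^2+D_\parallel s^4\right).
\end{equation*}
These are compatible if $\Theta\,\partial_\Theta p$ is a constant, $-C$. The pressure is single valued because $s\psi_\chi$ is odd. Requiring the same of $\psi$, we arrive at
\begin{gather}
C(w+w_{\chi\chi})=w\left(W+Zs^2+D_\parallel s^4\right),
\label{cone}\\
\oint\left(D_\perp+D_\parallel s^2\right)d\chi=0 .
\label{flux}
\end{gather}

The concentric solution is $w=1$, $C=W_0$. With $w=1+u$ we expand
\begin{align*}
wW&=W_0-Z_0u+W_2u^2+W_3u^3+\cdots,\\
Z/w&=Z_0+Z_1u+\cdots,\\
D_\perp&=-Du+D_2u^2+\cdots .
\end{align*}
The linearized problem is $\delta C+W_0(u+u_{\chi\chi})+Z_0u=0$ with $\oint u\,d\chi=0$. At $Z_0=0$, on even periodic functions, its kernel and cokernel are both spanned by $\cos\chi$. If $dZ_0/d\epsilon\ne0$ the crossing is transversal. These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR71}, which gives a locally unique smooth branch of off-center solutions,
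\begin{equation*}
u=-\eta\cos\chi+\eta^2(a_0+a_2\cos2\chi)+O(\eta^3).
\end{equation*}
At second order, Eq.~(\ref{flux}) gives $2a_0=1+D_2/D$, and Eq.~(\ref{cone}) gives $a_2=-W_2/(6W_0)$. The left side of Eq.~(\ref{cone}) has no $\cos\chi$ component. That of the right side is $Z_0\eta-[W_2(2a_0+a_2)+(3W_3+Z_1)/4]\eta^3$ to third order. Hence $Z_0=-N\eta^2+O(\eta^4)$, with
\begin{equation}
N=\frac{W_2^2}{6W_0}-W_2\left(1+\frac{D_2}{D}\right)-\frac{3W_3+Z_1}{4}.
\label{N}
\end{equation}

As an example, let $\tau$ and $D_\parallel$ be constant and $g$ quadratic, with $c=-q_t^3g''/2$. At $Z_0=0$ one finds $D_2=0$, $W_2=-2D-c$ and $W_3=Z_1=D+2c$, so
\begin{equation*}
N=D-c+(2D+c)^2/(6W_0).
\end{equation*}
At $W_0=2D$ this equals $(c-4D)^2/(12D)$. Thus $N>0$ for every $c$ when $W_0<2D$, and the bifurcation is then supercritical.

We now join these solutions to the core and the wall. This step is a leading-order matched expansion for $\ln(R/r_0)\gg1$ at fixed $r_d/R$, and we do not prove its convergence. For $r_0\ll r\ll r_d$ the stationary equations are invariant under dilation, and hence autonomous in $x$. By Eq.~(\ref{higher}), their linear modes $y\propto e^{\mu x}$ with $j\ge1$ obey
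\begin{equation*}
(\mu+1)^2(D\mu^2-j^2Z_0)+j^2(j^2-1)W_0=0 .
\end{equation*}
For $Z_0=0$ and imaginary $\mu$, the imaginary part forces $\mu=0$, and the real part then forces $j=1$. The axisymmetric phase modes have $\mu=-1$, and a free vortex is excluded because $p$ is single valued. All modes other than the eccentricity thus vary exponentially in $x$ and are slaved to it.

The reduced equation is odd in $\eta$, by symmetry under a half turn. With $\eta$ and $\partial_x$ both of order $|Z_0/D|^{1/2}$, its only nonlinear term at leading order is $\eta^3$. Equation~(\ref{target}) fixes the linear terms. The solutions of Eq.~(\ref{cone}), which have constant $\eta$, fix the cubic term. Therefore
\begin{equation}
D\,\partial_x^2\eta=Z_0\eta+N\eta^3 .
\label{duffing}
\end{equation}

For $r$ of order $R$, the eccentricity is smaller by a further factor $|Z_0/D|^{1/2}$. There it is proportional to the stationary solution $E(r)$ of Eq.~(\ref{SL}) at $Z_0=0$ that meets the wall condition. We normalize it by $E\simeq\ln(R_*/r)$ for $r\ll r_d$, which defines $R_*$. For a target $E=1+\ln(R/r)$, and this also holds for a spiral to leading order in $q_t-q_d$. Matching requires the solution of Eq.~(\ref{duffing}) to vanish at $r_0$ and at $R_*$. For $N>0$ the nodeless solution is the Jacobi function $\eta=\eta_0\,{\rm sn}[a\ln(r/r_0),k]$, with
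\begin{equation}
a=\frac{2\mathcal K(k)}{\ln(R_*/r_0)},\qquad -Z_0=Da^2(1+k^2),
\label{modulus}
\end{equation}
and $\eta_0=ak\sqrt{2D/N}$. Here $\mathcal K$ is the complete elliptic integral of the first kind, and $k$ is now its modulus. Near $R_*$ this solution is $a\eta_0\ln(R_*/r)$, so the eccentricity on the orbit is
\begin{equation}
\eta(r_d)=a^2k\sqrt{2D/N}\;E(r_d).
\label{etad}
\end{equation}

Equations (\ref{modulus}), (\ref{etad}) and (\ref{speed}) give the rotation rate of a weakly off-center spiral in terms of the coefficients and the geometry. Near threshold $\eta^2$ grows linearly with $\epsilon$, so the curve $v_d(\epsilon)$ has a corner there. PEBP reported an abrupt change in $v_d$ when their spirals left the center.

In summary, wavenumbers above $q_t$ are compatible with target selection, which constrains only the average around a roll. They are therefore not in themselves evidence against the mechanism of Cross and Tu. Equations (\ref{law}) and (\ref{speed}) can be tested on time-averaged images with coefficients that have already been measured. Our results on the threshold and the saturation rest in addition on Eq.~(\ref{flow}) and on the rigid core. We have not evaluated $Z_0$ or $N$ from the Boussinesq equations, so the comparison of those results with experiment is qualitative.

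\begin{thebibliography}{99}

\bibitem{CH93} M.~C. Cross and P.~C. Hohenberg, Rev. Mod. Phys. {\bf 65}, 851 (1993). At onset $D=\xi_0^2/\tau_0$, with $\xi_0^2=0.148$ and $\tau_0^{-1}=19.65\,\sigma/(\sigma+0.5117)$ for Prandtl number $\sigma$.

\bibitem{BDAC91} E. Bodenschatz, J.~R. de Bruyn, G. Ahlers, and D.~S. Cannell, Phys. Rev. Lett. {\bf 67}, 3078 (1991).

\bibitem{BPA00} E. Bodenschatz, W. Pesch, and G. Ahlers, Annu. Rev. Fluid Mech. {\bf 32}, 709 (2000).

\bibitem{CT95} M.~C. Cross and Y. Tu, Phys. Rev. Lett. {\bf 75}, 834 (1995); M.~C. Cross, Physica D {\bf 97}, 65 (1996).

\bibitem{TC86} G. Tesauro and M.~C. Cross, Phys. Rev. A {\bf 34}, 1363 (1986).

\bibitem{PM81} Y. Pomeau and P. Manneville, J. Phys. (Paris) {\bf 42}, 1067 (1981).

\bibitem{LXG96} X.-J. Li, H. Xi, and J.~D. Gunton, Phys. Rev. E {\bf 54}, R3105 (1996); arXiv:patt-sol/9608010.

\bibitem{PEBP98} B.~B. Plapp, D.~A. Egolf, E. Bodenschatz, and W. Pesch, Phys. Rev. Lett. {\bf 81}, 5334 (1998).

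\bibitem{AAST97} I. Aranson, M. Assenheimer, V. Steinberg, and L.~S. Tsimring, Phys. Rev. E {\bf 55}, R4877 (1997).

\bibitem{WPB04} Th. Walter, W. Pesch, and E. Bodenschatz, Chaos {\bf 14}, 933 (2004).

\bibitem{V20} E. Vitral {\it et al.}, Phys. Rev. Fluids {\bf 5}, 093501 (2020); arXiv:2006.00147. The azimuthal flow found there is proportional to $m\omega/r$. On the orbit it is $O(r_d^{-2})$, one order below the flows that we keep.

\bibitem{P88} A. Pocheau, J. Phys. (Paris) {\bf 49}, 1127 (1988).

\bibitem{NPS90} A.~C. Newell, T. Passot, and M. Souli, J. Fluid Mech. {\bf 220}, 187 (1990).

\bibitem{CN84} M.~C. Cross and A.~C. Newell, Physica D {\bf 10}, 299 (1984). In the usual notation $G=-qB(q)$, and $g$ is proportional to $q$ times the squared roll amplitude.

\bibitem{general} The equations derived from the Boussinesq equations in Ref.~\cite{NPS90} have a more elaborate mean-flow equation and a factor, say $\gamma(q)$, in the advection term. Dividing by $\gamma$ gives Eq.~(\ref{exact}) with $A$ replaced by $\int dA/\gamma$ and both diffusion constants divided by $\gamma$. Equation~(\ref{law}) is unchanged to the stated order. For axisymmetric Faraday spirals in an imposed radial flow, an integrated phase equation was used by L.~S. Tsimring, Physica A {\bf 249}, 125 (1998).

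\bibitem{core} This core model excludes instabilities of the core itself \cite{AAST97}. It also ignores the handedness of the core, which could add a slow precession of the displacement.

\bibitem{LL} L.~D. Landau and E.~M. Lifshitz, {\it Quantum Mechanics}, 3rd ed. (Pergamon, Oxford, 1977), Sec.~35.

\bibitem{CR71} M.~G. Crandall and P.~H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).

\end{thebibliography}

\end{document}
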